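\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dhat}{\widehat{\mathcal{D}}}
\newcommand{\WL}{\mathrm{WL}_\omega^p}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Localization and analytic continuation on the Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Duan, Hong, Wang and Wang: on a Bergman space induced by a doubling weight, a norm limit of weakly localized operators is compact precisely when its Berezin transform vanishes at the boundary. We multiply the kernel of the operator by the complex powers of one explicit function. The resulting operators are compact for large exponents, hence for all exponents with positive real part by the identity theorem, and they converge to the given operator as the exponent decreases to zero. No covering of the disk and no essential norm estimate are needed.
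\end{abstract}

\maketitle

\section{Introduction and main results}

Axler and Zheng \cite{AZ} showed that a finite sum of finite products of Toeplitz operators with bounded symbols on the Bergman space is compact exactly when its Berezin transform tends to zero at the boundary. Su\'arez \cite{Su} extended the criterion to the whole Toeplitz algebra. Passing to the norm closure is the delicate step in results of this type, and our purpose is to make that step short.

Let $\omega$ be a nonnegative, radial, integrable function on the unit disk $\D$ such that $\widehat\omega(z)=\int_{|z|}^1\omega(\rho)\,d\rho>0$ for all $z\in\D$. We write $\omega\in\Dhat$ if
\begin{equation}\label{doubling}
\widehat\omega(\rho)\le C\,\widehat\omega\Big(\frac{1+\rho}{2}\Big),\quad 0\le\rho<1.
\end{equation}
The class $\mathcal D$ of two-sided doubling weights consists of those $\omega\in\Dhat$ which also satisfy a reverse doubling condition. That condition will play no role here. With $dA$ the normalized area measure, put
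$$
d\mu=\omega\,dA,\qquad W(z)=\widehat\omega(z)(1-|z|),\qquad d\lambda=\frac{d\mu}{W}.
$$

Let $1<p<\infty$ and $\frac1p+\frac1{p'}=1$. The Bergman space $A^p_\omega$ is the subspace of analytic functions in $L^p_\omega=L^p(\mu)$. We write $\|\cdot\|_p$ for the norm and $\langle f,g\rangle=\int_\D f\bar g\,d\mu$. The reproducing kernels of $A^2_\omega$ are denoted by $B_z$, their normalizations by $b_z=B_z/\|B_z\|_2$, and the Bergman projection by $Pf(z)=\langle f,B_z\rangle$. The kernel and the Berezin transform of a bounded operator $T$ on $A^p_\omega$ are
$$
K_T(z,\zeta)=\langle TB_\zeta,B_z\rangle,\qquad \widetilde T(z)=\langle Tb_z,b_z\rangle .
$$
Finally, let $\varphi_z(\zeta)=\frac{z-\zeta}{1-\bar z\zeta}$, let $\beta(z,\zeta)=\frac12\log\frac{1+|\varphi_z(\zeta)|}{1-|\varphi_z(\zeta)|}$ be the Bergman metric, and let $D(z,r)=\{\zeta:\beta(z,\zeta)<r\}$, so that $D(z,0)=\emptyset$.

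Following work of Xia and Zheng \cite{XZ} on the Fock space, Isralowitz, Mitkovski and Wick \cite{IMW} defined weakly localized operators on the classical Bergman spaces and proved the Berezin criterion on their norm closure. Recently, Duan, Hong, Wang and Wang \cite{DHWW} did the same for all weights in $\mathcal D$. To state their definition, set
$$
I_a(T,r)=\sup_{z\in\D}\int_{\D\setminus D(z,r)}|\langle Tb_z,b_\zeta\rangle|
\left(\frac{\|B_z\|_2}{\|B_\zeta\|_2}\right)^{1-a}d\lambda(\zeta),\quad a\in\mathbb R,\ r\ge0 .
$$
A bounded operator $T$ on $A^p_\omega$ is \emph{weakly localized}, written $T\in\WL$, if for some $\delta$ both
$$
I_{\delta/p'}(T,r)\quad\text{and}\quad I_{\delta/p}(T^*,r)
$$
are finite at $r=0$ and tend to $0$ as $r\to\infty$. In \cite{DHWW} the number $\delta$ lies in an interval determined by $p$ and $\omega$. We allow every real $\delta$, which can only enlarge the class. The operators in \cite{DHWW} are first defined on the span of the kernels, and the norm closure is that of their bounded extensions, so nothing is lost by assuming boundedness.

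We prove the following statement, which for $\omega\in\mathcal D$ contains the main result on localization in \cite[Theorem 1]{DHWW}.

\begin{theorem}\label{main}
Let $\omega\in\Dhat$, $1<p<\infty$, and let $T$ be a norm limit of operators in $\WL$. Then $T$ is compact on $A^p_\omega$ if and only if $\widetilde T(z)\to0$ as $|z|\to1^-$.
\end{theorem}

For $T$ in $\WL$ itself, an argument based on Schur's test is enough; see \cite{MSWW} and \cite[Proposition 16]{DHWW}. It does not reach the closure, because the approximants of $T$ need not have vanishing Berezin transforms. The proofs in \cite{IMW,DHWW} overcome this in three stages. They take from \cite{MW} coverings of $\D$ whose overlap is bounded independently of the scale, approximate $T$ by a sum of blocks adapted to a covering, and estimate the essential norm through these blocks. The frame approach of \cite{BM} likewise uses finite asymptotic dimension.

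We replace all three stages by a formula. Let
$$
m(z,\zeta)=\frac{(1-|z|^{p'})^{1/p'}\,(1-|\zeta|^{p})^{1/p}}{1-z\bar\zeta},\quad z,\zeta\in\D .
$$
Since $\Re m>0$, the principal powers $m^s$ are defined. For $\Re s>0$ put
$$
\Phi_s(T)f(z)=\int_\D m(z,\zeta)^s\,K_T(z,\zeta)f(\zeta)\,d\mu(\zeta),\quad f\in L^p_\omega .
$$
Theorem \ref{main} is a direct consequence of the next result, in which operator norms are taken on $L^p_\omega$.

\begin{theorem}\label{family}
Let $\omega\in\Dhat$, $1<p<\infty$, and let $T$ be a bounded operator on $A^p_\omega$.
\begin{itemize}
\item[(i)] The map $s\mapsto\Phi_s(T)$ is analytic from $\{\Re s>0\}$ into the bounded operators on $L^p_\omega$, and $\|\Phi_t(T)\|\le\|TP\|$ for all $t>0$.
\item[(ii)] If $T$ is a norm limit of operators in $\WL$, then $\|\Phi_t(T)-TP\|\to0$ as $t\to0^+$.
\item[(iii)] If $\widetilde T(z)\to0$ as $|z|\to1^-$, then $\Phi_s(T)$ is compact whenever $\Re s>0$.
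\end{itemize}
\end{theorem}

Part (i) comes from the binomial series. Analyticity reduces (iii) to large real $s$, where $m^s$ decays so fast that crude estimates suffice. The only results on $A^p_\omega$ that we quote are the boundedness of $P$ and the size of $\|B_z\|_p$, both of which are also used in \cite{DHWW}.

The ideas behind this argument have precedents. In coarse geometry, Schur multipliers that approximate the identity are used to show that ghost operators are compact; see \cite[Proposition 11.43]{Roe} and \cite{BCL}. Analytic families of multipliers, and continuation from their rapidly decaying members, come from the theory of weakly amenable groups \cite{DH,PS,Va,GH}. In particular, $m^s$ is an analogue of the kernels $z^{d(x,y)}$ on hyperbolic graphs in \cite{Oz}. The Schur test function for $\WL$ is that of \cite{IMW,DHWW}. Lemma \ref{polar} is the familiar polarization step going back to \cite{AZ,En}; compare \cite[Proposition 2.7]{IMW} and \cite[Lemma 13]{DHWW}. Our contribution is the family $\Phi_s$ on $L^p_\omega$ and its use in place of coverings. We are not aware of an earlier proof of a Berezin criterion along these lines.

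Although Theorem \ref{main} holds throughout $\Dhat$, it makes no claim about the Toeplitz algebra for weights outside $\mathcal D$, where the criterion can fail \cite{LW}. The two-weight theorems of \cite{DHWW} are not considered here.

Section 2 collects the basic estimates and proves Theorem \ref{family}(i). Section 3 proves parts (ii) and (iii), and then Theorem \ref{main}. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the variables under consideration, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\section{The operator family $\Phi_s(T)$}

\subsection{Kernels and weights}

We use two theorems of Pel\'aez and R\"atty\"a, valid for $\omega\in\Dhat$ and $1<q<\infty$. First, $P$ is bounded on $L^q_\omega$ \cite[Theorem 7]{PR2}. Second, by \cite[Theorem 1]{PR1},
$$
\|B_z\|_q^q\asymp1+\int_0^{|z|}\frac{d\rho}{\widehat\omega(\rho)^{q-1}(1-\rho)^q},\quad z\in\D.
$$
As $\widehat\omega$ is nonincreasing and satisfies \eqref{doubling}, this says that
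\begin{equation}\label{norm}
\|B_z\|_q\asymp W(z)^{-1/q'},\quad z\in\D .
\end{equation}

Let $T$ be bounded on $A^p_\omega$, and put $g_z=(TP)^*B_z\in L^{p'}_\omega$. Since $TP=TP^2$, we have $g_z=Pg_z$, and hence $\overline{g_z(\zeta)}=\langle B_\zeta,g_z\rangle=K_T(z,\zeta)$. Thus
\begin{equation}\label{rep}
TPf(z)=\int_\D K_T(z,\zeta)f(\zeta)\,d\mu(\zeta),\qquad \|K_T(z,\cdot)\|_{p'}\lesssim\|B_z\|_{p'},
\end{equation}
for $f\in L^p_\omega$ and $z\in\D$. Also, $K_T(z,\zeta)=TB_\zeta(z)=\overline{g_z(\zeta)}$ is analytic in $(z,\bar\zeta)$. By H\"older's inequality and \eqref{norm}, the normalized kernel
$$
k_T(z,\zeta)=W(z)^{1/p}\,W(\zeta)^{1/p'}K_T(z,\zeta)
$$
is bounded on $\D\times\D$, and $|k_T(z,z)|\asymp|\widetilde T(z)|$.

The next lemma contains all the geometry we need. The value of $\kappa$ is irrelevant.

\begin{lemma}\label{geom}
There is $\kappa=\kappa(\omega)>0$ such that, for $z,\zeta\in\D$ and $r>0$,
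\begin{gather}
e^{-2\beta(z,\zeta)}\lesssim|m(z,\zeta)|\lesssim e^{-2\beta(z,\zeta)/(pp')},\label{m}\\
W(z)\lesssim e^{\kappa\beta(z,\zeta)}W(\zeta),\qquad \lambda\big(D(z,r)\big)\lesssim e^{2\kappa r}.\label{growth}
\end{gather}
\end{lemma}

\begin{proof}
The numbers $x=\frac{1-|z|}{|1-z\bar\zeta|}$ and $y=\frac{1-|\zeta|}{|1-z\bar\zeta|}$ lie in $(0,1]$, and
$$
xy\asymp1-|\varphi_z(\zeta)|^2\asymp e^{-2\beta(z,\zeta)}.
$$
Since $|m|\asymp x^{1/p'}y^{1/p}$, which lies between $xy$ and $(xy)^{1/(pp')}$, we get \eqref{m}. We also get $x,y\gtrsim e^{-2\beta(z,\zeta)}$. Iterating \eqref{doubling} gives $\alpha=\alpha(\omega)>0$ such that
$$
\widehat\omega(z)\lesssim\max\{1,x/y\}^\alpha\,\widehat\omega(\zeta)\lesssim e^{2\alpha\beta(z,\zeta)}\,\widehat\omega(\zeta).
$$
As $(1-|z|)/(1-|\zeta|)=x/y$, the first estimate in \eqref{growth} holds with $\kappa=2\alpha+2$.

For $\zeta\in D(z,r)$ we have $|\zeta-z|\le|1-z\bar\zeta|\lesssim e^{2r}(1-|z|)$. So each circle centered at $0$ meets $D(z,r)$ in a set of length $\lesssim e^{2r}(1-|z|)$. If $\zeta_0$ is a point of least modulus in the closure of $D(z,r)$, polar coordinates give
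$$
\mu\big(D(z,r)\big)\lesssim e^{2r}(1-|z|)\,\widehat\omega(\zeta_0)\lesssim e^{\kappa r}W(z).
$$
Since $1/W\lesssim e^{\kappa r}/W(z)$ on $D(z,r)$, the second estimate follows.
\end{proof}

\subsection{Boundedness and analyticity}

By \eqref{m} and $|\arg m|<\pi/2$, the function $m^s$ is bounded on $\D\times\D$, locally uniformly for $\Re s>0$. In view of \eqref{rep}, the integral defining $\Phi_s(T)f(z)$ therefore converges absolutely for every $z$.

\medskip
\noindent\textbf{Proof of Theorem \ref{family}(i).}
Let $t=\Re s>0$, and write $(1-\xi)^{-s}=\sum_{n\ge0}c_n(s)\xi^n$, where $c_n(s)=\prod_{k=0}^{n-1}\frac{s+k}{k+1}$. Then
$$
|c_n(s)|\le C(s)\,c_n(t),\qquad C(s)=\prod_{k=0}^\infty\left(1+\frac{(\Im s)^2}{(t+k)^2}\right)^{1/2}.
$$
The function $C(s)$ is locally bounded, and $C(t)=1$. Put
$$
\psi_n(z)=(1-|z|^{p'})^{s/p'}z^n,\qquad \phi_n(\zeta)=(1-|\zeta|^p)^{s/p}\,\bar\zeta^{\,n}.
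$$
The binomial series gives
\begin{equation}\label{unity}
m(z,\zeta)^s=\sum_n c_n(s)\psi_n(z)\phi_n(\zeta),\qquad
\sum_n c_n(t)|\psi_n|^{p'}=\sum_n c_n(t)|\phi_n|^{p}=1 .
\end{equation}
For fixed $z$ the first series converges uniformly in $\zeta$, so \eqref{rep} yields
$$
\Phi_s(T)f(z)=\sum_n c_n(s)\,\psi_n(z)\,TP(\phi_nf)(z).
$$
By H\"older's inequality for this sum and \eqref{unity},
$$
|\Phi_s(T)f(z)|^p\le C(s)^p\sum_n c_n(t)\,|TP(\phi_nf)(z)|^p .
$$
Integrating and using \eqref{unity} again, we obtain
$$
\|\Phi_s(T)f\|_p^p\le C(s)^p\|TP\|^p\sum_n c_n(t)\|\phi_nf\|_p^p=C(s)^p\|TP\|^p\|f\|_p^p .
$$
Thus $\|\Phi_s(T)\|\le C(s)\|TP\|$.

If $g\in L^{p'}_\omega$ has compact support in $\D$, then $K_T(z,\zeta)f(\zeta)\overline{g(z)}$ is integrable for $\mu\times\mu$ by \eqref{rep}. Hence $\langle\Phi_s(T)f,g\rangle$ is analytic in $s$. The locally uniform norm bound extends this to all $g\in L^{p'}_\omega$. A weakly analytic operator-valued function is analytic in norm \cite[Theorem III.3.12]{Ka}, so the proof is complete.
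\qed

\section{Weak localization and compactness}

\subsection{Approximation of weakly localized operators}

Both remaining parts of Theorem~\ref{family} use the same form of Schur's test. Call a measurable kernel $H$ on $\D\times\D$ \emph{Schur localized} if there are a positive measurable function $h$ and finite constants $\varepsilon(r)$, $r\ge0$, with $\varepsilon(r)\to0$ as $r\to\infty$, such that
\begin{align}
\int_\D|H(z,\zeta)|\,h(z)^p\,d\mu(z)&\lesssim h(\zeta)^p,\quad \zeta\in\D,\label{col}\\
\int_{\D\setminus D(z,r)}|H(z,\zeta)|\,h(\zeta)^{p'}d\mu(\zeta)&\le\varepsilon(r)\,h(z)^{p'},\quad z\in\D,\ r\ge0.\label{row}
\end{align}

\begin{lemma}\label{schur}
Let $H$ be Schur localized. Let $\sigma_j$ be uniformly bounded measurable functions on $\D\times\D$ which tend to $0$ uniformly on $\{\beta<r\}$ for every $r$. Then the integral operators on $L^p_\omega$ with kernels $\sigma_jH$ tend to $0$ in norm.
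\end{lemma}

\begin{proof}
We may assume $|\sigma_j|\le1$. Put $\eta=\varepsilon(0)\sup_{\beta<r}|\sigma_j|+\varepsilon(r)$. H\"older's inequality and \eqref{row} give
$$
\left(\int_\D|(\sigma_jH)(z,\zeta)f(\zeta)|\,d\mu(\zeta)\right)^p\le\eta^{p/p'}h(z)^p\int_\D|H(z,\zeta)|\frac{|f(\zeta)|^p}{h(\zeta)^p}\,d\mu(\zeta).
$$
Integrating in $z$ and using \eqref{col}, we see that the operator has norm $\lesssim\eta^{1/p'}$. Now let $j\to\infty$ and then $r\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{family}(ii).}
Let $S\in\WL$ with parameter $\delta$, and put $h(z)=\|B_z\|_2^{\delta/(pp')}$. By \eqref{norm}, $d\lambda(\zeta)\asymp\|B_\zeta\|_2^2\,d\mu(\zeta)$. So the expressions integrated in $I_{\delta/p'}(S,r)$ and $I_{\delta/p}(S^*,r)$ are comparable to
$$
|K_S(\zeta,z)|\frac{h(\zeta)^p}{h(z)^p}\,d\mu(\zeta)\quad\text{and}\quad|K_S(z,\zeta)|\frac{h(\zeta)^{p'}}{h(z)^{p'}}\,d\mu(\zeta),
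$$
respectively. Hence $K_S$ is Schur localized.

By \eqref{m}, $\log m$ is bounded on each set $\{\beta<r\}$, so $1-m^t\to0$ uniformly there as $t\to0^+$. These functions are also uniformly bounded on $\D\times\D$ for $0<t\le1$. As $SP-\Phi_t(S)$ has kernel $(1-m^t)K_S$, Lemma \ref{schur} shows that $\|\Phi_t(S)-SP\|\to0$. Applying part (i) to $T-S$, we get
$$
\limsup_{t\to0^+}\|\Phi_t(T)-TP\|\le2\|(T-S)P\|,
$$
and the right side is arbitrarily small for suitable $S\in\WL$.
\qed

\subsection{The Berezin transform and compactness}

We first pass from the diagonal to its hyperbolic neighborhoods.

\begin{lemma}\label{polar}
Let $T$ be bounded on $A^p_\omega$, and suppose $\widetilde T(z)\to0$ as $|z|\to1^-$. Then, for every $r>0$,
$$
\lim_{|z|\to1^-}\ \sup_{\zeta\in D(z,r)}|k_T(z,\zeta)|=0 .
$$
\end{lemma}

\begin{proof}
For $a\in\D$, the function
$$
F_a(u,v)=W(a)\,K_T\big(\varphi_a(u),\varphi_a(\bar v)\big)
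$$
is analytic on $\D\times\D$. Since $\beta(a,\varphi_a(u))=\beta(0,u)$, \eqref{growth} gives
\begin{equation}\label{Fa}
|F_a(u,v)|\asymp\big|k_T\big(\varphi_a(u),\varphi_a(\bar v)\big)\big|,
\end{equation}
uniformly for $a\in\D$ and $(u,v)$ in any compact subset of $\D\times\D$. So $\{F_a\}$ is a normal family. Let $F$ be a limit of $F_{a_j}$ with $|a_j|\to1$. For fixed $u$ we have $|\varphi_{a_j}(u)|\to1$, so the hypothesis gives $F(u,\bar u)=0$. Differentiating this identity in $u$ and $\bar u$ at $0$ shows that all Taylor coefficients of $F$ vanish. Therefore $F_a\to0$ locally uniformly as $|a|\to1^-$. Now use \eqref{Fa} with $a=z$, $u=0$ and $\bar v=\varphi_z(\zeta)$, noting that $|v|<\tanh r$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{family}(iii).}
First let $t\ge2\kappa pp'$ be real. Then $|m|^t\lesssim e^{-4\kappa\beta}$ by \eqref{m}, and \eqref{growth} gives
\begin{equation}\label{tail}
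\int_{\D\setminus D(z,r)}e^{-4\kappa\beta(z,\zeta)}d\lambda(\zeta)\lesssim\sum_{n\ge0}e^{-4\kappa(r+n)}e^{2\kappa(r+n+1)}\lesssim e^{-2\kappa r},\quad r\ge0.
\end{equation}
Put $H(z,\zeta)=m(z,\zeta)^tW(z)^{-1/p}W(\zeta)^{-1/p'}$ and $h=W^{-1/(pp')}$. Then
$$
|H|\,h(z)^p\,d\mu(z)=h(\zeta)^p|m|^t\,d\lambda(z),\qquad |H|\,h(\zeta)^{p'}d\mu(\zeta)=h(z)^{p'}|m|^t\,d\lambda(\zeta).
$$
So $H$ is Schur localized, by \eqref{tail} and the symmetry of $\beta$.

Let $\chi_R$ be the characteristic function of $\{|z|\le R\}$, where $0<R<1$. The operator $(1-\chi_R)\Phi_t(T)$ has kernel $(1-\chi_R(z))\,k_T(z,\zeta)H(z,\zeta)$. By Lemmas \ref{schur} and \ref{polar}, its norm tends to $0$ as $R\to1^-$. On the other hand, if $f_n\to0$ weakly in $L^p_\omega$, then \eqref{rep} shows that $\Phi_t(T)f_n\to0$ pointwise and boundedly on $\{|z|\le R\}$. By dominated convergence and reflexivity, $\chi_R\Phi_t(T)$ is compact. Hence $\Phi_t(T)$ is compact for every $t\ge2\kappa pp'$.

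Now consider the image of $\Phi_s(T)$ in the quotient of the bounded operators on $L^p_\omega$ by the compact ones. By part (i), it is an analytic function on $\{\Re s>0\}$ with values in a Banach space, and we have just shown that it vanishes on a half-line. By the identity theorem it vanishes for all $s$.
\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose $\widetilde T$ vanishes at the boundary. By Theorem \ref{family}(ii) and (iii), $TP$ is the norm limit of the compact operators $\Phi_t(T)$ as $t\to0^+$. So $TP$ is compact, and so is its restriction $T$ to $A^p_\omega$.

Conversely, let $T$ be compact. The functions $e_z=W(z)^{1/p'}B_z$ are bounded in $L^p_\omega$ by \eqref{norm}. If $g$ is bounded with compact support in $\D$, then $Pg$ is bounded, because $B_z(\zeta)$ is a power series in $\bar z\zeta$ converging for $|\bar z\zeta|<1$. Hence $\langle g,e_z\rangle=W(z)^{1/p'}Pg(z)\to0$ as $|z|\to1^-$. Such $g$ are dense in $L^{p'}_\omega$, so $e_z\to0$ weakly. By \eqref{norm}, $|\widetilde T(z)|\lesssim\|Te_z\|_p\to0$.
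\qed

\end{document}
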